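\documentclass{article}

\title{A short proof that periodic twists are invertible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\Kb}{\operatorname{K^b}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\iso}{\xrightarrow{\sim}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Grant showed that a projective module $P$ over a symmetric algebra $A$ determines an autoequivalence of the derived category whenever its endomorphism algebra is twisted periodic. We give a short, self-contained proof. For the bimodule complex $X$ defining the functor, the cokernel of $A\to\Hom_A(X,X)$ is built from the projective bimodule $P\otimes_k\Hom_A(P,A)$ and is also orthogonal to that bimodule, so it is contractible. The argument uses neither spanning classes nor tilting theory, works over any field, and exhibits the inverse.

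\emph{Keywords:} periodic twist, symmetric algebra, periodic algebra, two-sided tilting complex

\emph{2020 Mathematics Subject Classification:} 16E35, 18G80, 16D50
\end{abstract}

\tableofcontents

\section{Introduction}

Many symmetries of derived categories arise as cones of evaluation maps. Such a functor is easy to write down, and the work lies in showing that it is invertible. The best known examples are the spherical twists of Seidel and Thomas \cite{st}, their algebraic counterparts studied by Rouquier and Zimmermann \cite{rz} and by Khovanov and Seidel \cite{ks}, and the $\BP^m$-twists of Huybrechts and Thomas \cite{ht}.

For projective modules over symmetric algebras, Grant \cite{g1} found a common source for these functors. Let $P$ be a projective $A$-module, write $(-)^\vee=\Hom_A(-,A)$, and put $E=\End_A(P)^\op$. The algebra $E$ is \emph{twisted periodic of period $n\geq1$} if there is an exact sequence of $E$-$E$-bimodules
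\begin{equation}\label{res}
0\to E_\sigma\to Y_{n-1}\to\cdots\to Y_0\xrightarrow{f}E\to0
\end{equation}
with each $Y_i$ a projective bimodule and $\sigma$ an automorphism of $E$. It is \emph{periodic} if we can take $\sigma=\id$. From \eqref{res} and the evaluation map one forms the complex of $A$-$A$-bimodules
$$X=\bigl(P\otimes_EY_{n-1}\otimes_EP^\vee\to\cdots\to P\otimes_EY_0\otimes_EP^\vee\to A\bigr),$$
and the functor $\Psi_P=X\otimes_A-$ is called the \emph{periodic twist} at $P$. Our purpose is to give a simpler proof of the main theorem of \cite{g1}, in its full twisted form.

\begin{thma}[Grant]
Let $A$ be a finite-dimensional symmetric algebra over a field $k$, and let $P$ be a finitely generated projective $A$-module for which $E$ has a resolution \eqref{res}.
\begin{enumerate}
\item The complexes of bimodules $X^\vee\otimes_AX$ and $X\otimes_AX^\vee$ are homotopy equivalent to $A$. Thus $X$ is a two-sided tilting complex, and $\Psi_P$ is a triangle autoequivalence of $\Db(A)$ with quasi-inverse $X^\vee\otimes_A-$.
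\item $\Psi_P(P)\cong P[n]$. More precisely, $X\otimes_AP$ is quasi-isomorphic to $P_\sigma[n]$ as a complex of $A$-$E$-bimodules.
\item $\Psi_P$ is naturally isomorphic to the identity on
$$P^\perp=\{K\in\Db(A)\mid\Hom_{\Db(A)}(P,K[i])=0\text{ for all }i\in\Z\}.$$
\end{enumerate}
\end{thma}

The proof in \cite[\S3.3]{g1} adapts Ploog's treatment of spherical twists \cite{plo}. It reduces to a single block so that $\Db(A)$ is indecomposable, uses Calabi-Yau duality to show that $\{P\}\cup P^\perp$ is a spanning class, computes $\Psi_P$ on this class, and then applies two theorems of Bridgeland \cite{br} on functors with both adjoints. We keep the calculation of $\Psi_P(P)$ and obtain the equivalence from it by the following observation, whose proof takes two paragraphs.

\begin{thmb}
Let $A$ be symmetric and $P$ projective. Let $X$ be any bounded complex of $A$-$A$-bimodules with $X^0=A$ and $X^i\in\add(P\otimes_kP^\vee)$ for $i\neq0$. Then right multiplication $A\to\Hom_A(X,X)$ is a homotopy equivalence of complexes of bimodules if and only if right multiplication $E\to\Hom_A(X\otimes_AP,X\otimes_AP)$ is a quasi-isomorphism.
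\end{thmb}

The idea is easiest to see when $P=Ae$ for an idempotent $e$. The cokernel $W$ of the first map has its terms in $\add(Ae\otimes_keA)$, so it is contractible as soon as $eWe$ is acyclic. But $eWe$ is the cokernel of the second map, and for a periodic twist that map induces $\sigma$ on cohomology.

Several of the ingredients have a history. Inverting a twist by cancelling terms in $X^\vee\otimes_AX$ is familiar in the spherical case, where it can be done by hand \cite{ks}. Complexes of bimodules with a single non-projective term, and their invertibility up to homotopy, go back to Rouquier \cite{rou} and Rickard \cite{ric}. Closest in spirit to Theorem B are Grant's lifting theorem \cite{g2}, which transports relations between periodic twists from an endomorphism algebra to $A$, and the results of Hu and Xi \cite{hx} on extending tilting complexes from $eAe$ to $A$. What we add is that the cancellation can be detected over $E$, so the differential of $X^\vee\otimes_AX$ never has to be computed. Dabson \cite{dab} has extended Grant's construction from periodic algebras to strongly periodic modules. We do not treat that extension here, nor the factorisation of $\Psi_P$ into tilting mutations in \cite[\S5]{g1}.

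In \S2 we fix notation and recall some elementary isomorphisms. Both theorems are proved in \S3, without appeal to any of the results cited above. In \S4 we display the complex $W$ for spherical twists and $\BP^m$-twists.

\section{Background}

Throughout, $k$ is a field and all algebras and modules are finite-dimensional over $k$. Modules are left modules by default, and $k$ acts centrally on bimodules, so $A$-$A$-bimodules are modules over $A^\en=A\otimes_kA^\op$. We write $M^*=\Hom_k(M,k)$, and $\add M$ for the summands of finite direct sums of copies of $M$. The bimodule $M_\sigma$ is $M$ with its right action twisted by $\sigma$. Complexes are graded cohomologically, and $\Kb(A)$ and $\Db(A)$ are the bounded homotopy and derived categories of $A$-modules.

\subsection{Complexes of bimodules}

Let $U$ be a bounded complex of $A$-$B$-bimodules. The complex $\Hom_A(U,U)$ has $\bigoplus_i\Hom_A(U^i,U^{i+m})$ in degree $m$, and its $m$th cohomology is $\Hom_{\Kb(A)}(U,U[m])$. It is a complex of $B$-$B$-bimodules via $(bhb')(u)=h(ub)b'$, and \emph{right multiplication}
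$$\rho_U:B\to\Hom_A(U,U),\qquad \rho_U(b)(u)=ub,$$
is a chain map of bimodules. If the terms of $U$ are projective left $A$-modules, then $\Hom_A(U,U)\cong U^\vee\otimes_AU$ as complexes of bimodules.

\subsection{Projective modules}

Fix a projective $A$-module $P$ and let $E=\End_A(P)^\op$. Then $P$ is an $A$-$E$-bimodule and $P^\vee$ is an $E$-$A$-bimodule. For a bounded complex $M$ of $A$-$A$-bimodules put
$$\overline{M}=P^\vee\otimes_AM\otimes_AP,\qquad\text{and let}\qquad Q=P\otimes_kP^\vee .$$
The bimodule $Q$ is projective and the functor $M\mapsto\overline M$ is exact. If $P=Ae$ then $\overline M=eMe$.

For $\phi\in P^\vee$ and $p\in P$, define $\pair{\phi}{p}\in E$ by $q\pair{\phi}{p}=\phi(q)p$ for $q\in P$. This pairing gives the usual isomorphism of $E$-$E$-bimodules $\overline A=P^\vee\otimes_AP\iso E$. We also have isomorphisms of complexes
\begin{equation}\label{rep}
\begin{gathered}
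\overline M\iso\Hom_{A^\en}(Q,M),\\
\phi\otimes m\otimes p\mapsto\bigl(q\otimes\psi\mapsto\phi(q)\,m\,\psi(p)\bigr),
\end{gathered}
\end{equation}
and
\begin{equation}\label{corner}
\begin{gathered}
\overline{\Hom_A(M,M)}\iso\Hom_A(M\otimes_AP,M\otimes_AP),\\
\phi\otimes h\otimes p\mapsto\bigl(m\otimes q\mapsto h(m\phi(q))\otimes p\bigr).
\end{gathered}
\end{equation}
Indeed, both formulas make sense when $p$ and $q$ lie in two different projective modules. They are natural in these two modules and bijective when both are $A$, so they are always bijective. Taking $h=\id$ in \eqref{corner} gives the map $m\otimes q\mapsto m\otimes q\pair{\phi}{p}$. Hence, under these identifications,
\begin{equation}\label{rhobar}
\overline{\rho_M}=\rho_{M\otimes_AP}.
\end{equation}

\subsection{Symmetric algebras}

From now on $A$ is symmetric, meaning that $A\cong A^*$ as bimodules. We need only the consequence $P^\vee\cong\Hom_A(P,A^*)\cong P^*$, and only in the following lemma.

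\begin{lem}\label{closed}
If $M,N\in\add Q$ then $M^\vee\in\add Q$ and $M\otimes_AN\in\add Q$.
\end{lem}

\begin{proof}
By additivity we may take $M=N=Q$. Then $Q^\vee\cong(P^\vee)^*\otimes_kP^\vee\cong Q$, and $Q\otimes_AQ\cong P\otimes_kE\otimes_kP^\vee$ is a direct sum of copies of $Q$.
\end{proof}

\section{Inverting periodic twists}

We first define the twist and apply it to $P$. We then prove Theorem B and deduce Theorem A.

\subsection{The functor}

Given the resolution \eqref{res}, let $C$ be the complex $Y_{n-1}\to\cdots\to Y_0\xrightarrow{f}E$, with $E$ in degree $0$.

\begin{defn}[{\cite[\S3.2]{g1}}]\label{defX}
The complex $X$ has $X^0=A$, has $X^{-i-1}=P\otimes_EY_i\otimes_EP^\vee$ for $0\leq i<n$, and is zero in other degrees. Its last differential is
$$g:X^{-1}\to A,\qquad g(p\otimes y\otimes\phi)=\phi(pf(y)),$$
and the others are induced by those of $C$.
\end{defn}

Up to an isomorphism given by signs, this is the mapping cone used in \cite{g1}. Since $Y_i\in\add(E\otimes_kE)$, we have $X^i\in\add Q$ for $i\neq0$. In particular the terms of $X$ are projective on each side, so $\Psi_P=X\otimes_A-$ is defined on $\Db(A)$.

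The next lemma is Grant's calculation of $\Psi_P(P)$, carried out on the level of complexes.

\begin{lem}\label{onP}
There is an isomorphism $X\otimes_AP\cong P\otimes_EC$ of complexes of $A$-$E$-bimodules. There is also a chain map of bimodules $\iota:P_\sigma[n]\to X\otimes_AP$ which is invertible in $\Kb(A)$.
\end{lem}

\begin{proof}
In degree $0$ both complexes are $P$. In negative degrees use the isomorphism $p\otimes y\otimes\phi\otimes q\mapsto p\otimes y\pair{\phi}{q}$. This respects the differentials, the only case to check being
$$g(p\otimes y\otimes\phi)\,q=\phi(pf(y))\,q=p\,f(y\pair{\phi}{q}).$$

Exactness of \eqref{res} gives a quasi-isomorphism $E_\sigma[n]\to C$ of complexes of bimodules. Both are bounded complexes of projective left $E$-modules, so this map is invertible in $\Kb(E)$. Applying $P\otimes_E-$ gives $\iota$.
\end{proof}

\subsection{Proof of the criterion}

In this subsection $X$ is any complex as in Theorem B.

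\begin{proof}[Proof of Theorem B]
Forgetting its differential, $\Hom_A(X,X)$ is the direct sum of the bimodules $\Hom_A(X^i,X^j)\cong(X^i)^\vee\otimes_AX^j$. By Lemma \ref{closed}, those with $(i,j)\neq(0,0)$ lie in $\add Q$. The component of $\rho_X$ in the remaining summand is the isomorphism $A\to\Hom_A(A,A)$. So we have an exact sequence of complexes of bimodules
$$0\to A\xrightarrow{\rho_X}\Hom_A(X,X)\to W\to0$$
which splits in each degree, and in which $W$ is bounded with terms in $\add Q$.

Suppose that $\rho_{X\otimes_AP}$ is a quasi-isomorphism. By \eqref{rhobar}, $\overline W$ is acyclic. By \eqref{rep}, this says that $\Hom_{\Kb(A^\en)}(Q[i],W)=0$ for all $i\in\Z$. As $W$ is obtained from objects of $\add Q$ by finitely many shifts and cones, it follows that $\Hom_{\Kb(A^\en)}(W,W)=0$. Thus $W$ is contractible and $\rho_X$ is a homotopy equivalence. The converse is immediate from \eqref{rhobar}.
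\end{proof}

\subsection{Proof of the equivalence}

We return to the complex $X$ of Definition \ref{defX}.

\begin{proof}[Proof of Theorem A]
(1) Conjugation by the map $\iota$ of Lemma \ref{onP} identifies the $m$th cohomology of $\Hom_A(X\otimes_AP,X\otimes_AP)$ with $\Hom_{\Kb(A)}(P,P[m])$. This is $E$ for $m=0$ and is zero otherwise. As $\iota$ commutes with the right action of $E$, the map induced by $\rho_{X\otimes_AP}$ in degree $0$ is $\sigma:E\to E$, which is bijective. So Theorem B applies, and
$$X^\vee\otimes_AX\cong\Hom_A(X,X)\cong A\qquad\text{in }\Kb(A^\en).$$

Now exchange left and right. We have $P^{\vee\vee}\cong P$, $\End_{A^\op}(P^\vee)\cong E$ and $E_\sigma\cong{}_{\sigma^{-1}}E$, so the hypotheses hold for $A^\op$, $P^\vee$, $E^\op$ and $\sigma^{-1}$, with the same resolution. The resulting complex is again $X$, because $\phi(pf(y))=(f(y)\phi)(p)$. Hence $X\otimes_AX'\cong A$ in $\Kb(A^\en)$, where $X'=\Hom_{A^\op}(X,A)$. Then
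$$X^\vee\cong X^\vee\otimes_AX\otimes_AX'\cong X',$$
so $X^\vee$ is a two-sided inverse of $X$. By Lemma \ref{closed} the terms of $X^\vee$ are projective on each side. Therefore $X^\vee\otimes_A-$ is defined on $\Db(A)$, where it is quasi-inverse to $\Psi_P$.

(2) This is Lemma \ref{onP}.

(3) If $K\in P^\perp$ then $\Hom_A(P,K)$ is acyclic, and hence so is $Q\otimes_AK\cong P\otimes_k\Hom_A(P,K)$. The quotient of $X$ by its subcomplex $X^0=A$ is bounded with terms in $\add Q$, so $(X/A)\otimes_AK$ is acyclic too. Thus the natural map $K\to X\otimes_AK$ is a quasi-isomorphism.
\end{proof}

\begin{rmk}
\begin{enumerate}
\item Multiplying $\iota$ on the right by an idempotent $\epsilon\in E$ gives $\Psi_P(P\epsilon)\cong P\sigma(\epsilon)[n]$. This describes how the twist permutes the summands of $P$.
\item The condition $P^\vee\cong P^*$ is preserved by exchanging left and right. So the proofs apply unchanged to any finite-dimensional algebra and any projective module satisfying it. Grant notes in \cite[\S4.2]{g3} that periodic twists are equivalences in this generality.
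\end{enumerate}
\end{rmk}

\subsection{A converse}

Definition \ref{defX} makes sense without any exactness assumption on $C$, and Theorem B tells us precisely when it produces an equivalence. Recall that a two-sided tilting complex over an algebra $B$ is an object of $\Db(B^\en)$ which is invertible for the derived tensor product.

\begin{cor}
Let $C$ be any complex $Y_{n-1}\to\cdots\to Y_0\to E$ of $E$-$E$-bimodules with each $Y_i$ projective, and define $X$ as above. Then $X$ is a two-sided tilting complex over $A$ if and only if $C$ is a two-sided tilting complex over $E$.
\end{cor}

\begin{proof}
Let $U$ be a bounded complex of $B$-$B$-bimodules whose terms are projective on each side. Then $U$ is two-sided tilting if and only if both $\rho_U$ and left multiplication $B\to\Hom_{B^\op}(U,U)$ are quasi-isomorphisms. Indeed, if they are, then $U$ has a left and a right inverse. Conversely, if $U$ is invertible then $U\otimes_B-$ and $-\otimes_BU$ are fully faithful on derived categories, and we apply this to the shifts of $B$.

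The isomorphism $X\otimes_AP\cong P\otimes_EC$ of Lemma \ref{onP} did not use exactness. As $P\otimes_E-$ is fully faithful on projective $E$-modules, it identifies $\rho_C$ with $\rho_{X\otimes_AP}$. By Theorem B and \eqref{rhobar}, $\rho_X$ is therefore a quasi-isomorphism if and only if $\rho_C$ is. Exchanging left and right gives the same statement for left multiplication.
\end{proof}

\section{Examples}

We describe the complex $W$ from the proof of Theorem B for the two basic examples of \cite[\S6.1]{g1}. Its terms can be read off from $Q^\vee\cong Q$ and $Q\otimes_AQ\cong Q^{\oplus\dim E}$.

\subsection{Spherical twists}

Let $E=k[x]/(x^2)$. The kernel of multiplication $E\otimes_kE\to E$ is isomorphic to $E_\sigma$, where $\sigma(x)=-x$. So $X$ is the evaluation map $Q\to A$, and $W$ has the form
$$Q\to Q^{\oplus2}\to Q$$
in degrees $-1$, $0$, $1$. These are the terms which one cancels in a direct calculation of $X^\vee\otimes_AX$.

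\subsection{$\BP^m$-twists}

Let $E=k[x]/(x^{m+1})$ with $m\geq1$. There is a resolution \eqref{res} with $n=2$, $\sigma=\id$ and $Y_1=Y_0=E\otimes_kE$, the map between them being multiplication by $1\otimes x-x\otimes1$. So $X$ has the form $Q\to Q\to A$, and $W$ has the form
$$Q\to Q^{\oplus(m+2)}\to Q^{\oplus(2m+2)}\to Q^{\oplus(m+2)}\to Q$$
in degrees $-2,\ldots,2$. Theorem B shows that this complex is contractible without our writing down any of its four differentials.

\end{document}
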